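\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\FF{{\mathbb F}}
\def\HH{\mathcal{H}}
\def\II{\mathcal{I}}
\def\bq{\mathbf{q}}
\def\supp{\operatorname{supp}}

\begin{document}

\title{A short proof of the basis theorem for Hecke algebras with independent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang found a basis for the Hecke algebra $\HH(\bq)$ of a simply laced Coxeter system with independent parameters. We give a short proof of his theorem, which yields spanning and linear independence together and does not construct a representation. The algebra is a quotient of a tensor product of two classical Hecke algebras, and the kernel splits along the standard basis of one factor. Only the edges joining a zero parameter to a nonzero one need to be simply laced. The same two lemmas give Huang's theorems on collapse and commutativity. We also record a counterexample, on five vertices, to his conjecture on the minimum dimension of $\HH(\bq)$.
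\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\FF$ and a Coxeter system $(W,S)$ with $S$ finite, and write $m_{st}$ for the order of $st$. The Coxeter diagram has an edge of weight $m_{st}$ between $s$ and $t$ when $m_{st}\ge3$. The classical theory of Hecke algebras requires the two ends of an edge of odd weight to carry the same parameter. Huang~\cite{Huang} studied the algebras obtained by dropping this requirement.

\begin{definition}[\cite{Huang}]
For $\bq=(q_s)\in\FF^S$, let $\HH(\bq)$ be the unital associative $\FF$-algebra with generators $T_s$ ($s\in S$) and relations
\[
(T_s-1)(T_s+q_s)=0,\qquad
\underbrace{T_sT_tT_s\cdots}_{m_{st}}=\underbrace{T_tT_sT_t\cdots}_{m_{st}}\quad(s\ne t,\ m_{st}<\infty).
\]
It is \emph{collapse-free} if no odd edge joins two distinct nonzero parameters.
\end{definition}

Every $\HH(\bq)$ is isomorphic to a collapse-free one, by repeated use of Theorem~\ref{thm:others}(ii) below. As usual, $T_w$ denotes the product of the generators along a reduced word for $w\in W$, and $W_X$ denotes the subgroup generated by $X\subseteq S$. Put
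\[
Z:=\{s\in S:q_s=0\}\quad\text{and}\quad N:=S\setminus Z.
\]
An edge is \emph{mixed} if it joins $Z$ to $N$. A \emph{block} is a connected component of the graph formed by $N$ and the odd edges inside $N$. For $u\in W_Z$, let $N(u)$ be the union of the blocks that contain no neighbor of any letter in a reduced word for $u$.

\begin{theorem}\label{thm:main}
If $\HH(\bq)$ is collapse-free and every mixed edge has weight $3$, then
\[
\{T_uT_v: u\in W_Z,\ v\in W_{N(u)}\}
\]
is a basis for $\HH(\bq)$.
\end{theorem}

For simply laced $(W,S)$ this is Huang's basis theorem \cite[Theorem~4.3]{Huang}, whose original formulation appears below as Corollary~\ref{cor:original}. The group $W$ may be infinite, and there is no restriction on the characteristic of $\FF$ or on roots of unity.

\begin{example}
Take the path $s_1,s_2,s_3,s_4$ with $\bq=(1,1,0,0)$. Of the six elements $u\in W_Z$, two avoid $s_3$ and have $N(u)=\{s_1,s_2\}$. In type $A_4$ the other four have $N(u)=\emptyset$, so the dimension is $2\cdot6+4\cdot1=16$. In type $B_4$, with $m_{s_1s_2}=4$, they have $N(u)=\{s_1\}$, so the dimension is $2\cdot8+4\cdot2=24$.
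\end{example}

The only earlier proof of the basis theorem that we know is the one in \cite{Huang}; the sequel \cite[\S3]{Huang2} quotes the result from there. That proof obtains spanning from identities proved by induction along paths \cite[Lemma~3.4]{Huang}. Most of its work goes into linear independence: operators are defined by cases on the span of the proposed index set, and each defining relation is verified through a further case analysis \cite[Lemma~4.2]{Huang}. We replace both parts by a single computation of an ideal in a tensor product, equation~\eqref{eq:split}. The index set comes out of this computation and need not be guessed. Like the original proof, ours takes the standard basis of a classical Hecke algebra as known. It assumes no result of \cite{Huang} or \cite{Huang2}.

Several ingredients are nevertheless due to Huang. The rank two identities of Lemma~\ref{lem:ranktwo} occur in \cite[\S3]{Huang}, and we only shorten their derivation. The substitutions $T_t=1$ and $T_t=0$ of Lemma~\ref{lem:delete} are used in \cite[Proposition~3.1 and Theorem~3.2]{Huang}. The view of $\HH(\bq)$ as a quotient of a tensor product appears for a type A family in \cite[\S8.2]{Huang} and, as we recall, more generally in \cite{Huang2}, where a dimension formula is also given. Our contribution is the direct computation of the kernel, which makes the construction of a representation unnecessary.

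Our two lemmas also give short proofs of the three theorems stated in the introduction of \cite{Huang}.

\begin{theorem}[{\cite[Theorems~1.2--1.4]{Huang}}]\label{thm:others}
Let $(W,S)$ and $\bq$ be arbitrary.

\noindent(i) The elements $T_w$, $w\in W$, span $\HH(\bq)$. They form a basis if and only if $q_s=q_t$ whenever $m_{st}$ is odd.

\noindent(ii) If an odd edge $\{s,t\}$ joins distinct nonzero parameters and $R$ is the block of $s$, then $\HH(\bq)$ is isomorphic to the algebra defined by the diagram with $R$ deleted.

\noindent(iii) The algebra $\HH(\bq)$ is collapse-free and commutative if and only if every edge is mixed and has weight $3$.
\end{theorem}

Section~\ref{sec:pre} collects the classical facts that we use. Section~\ref{sec:collapse} contains the two lemmas and the proof of Theorem~\ref{thm:others}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:simply}, independently of Theorem~\ref{thm:others}. Section~\ref{sec:bipartite} treats dimensions for bipartite diagrams.

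\section{Preliminaries}\label{sec:pre}

\subsection{Coxeter groups and Hecke algebras}
Any two reduced words for $w\in W$ are related by braid moves \cite[Theorem~3.3.1]{BjornerBrenti}. So they give the same element $T_w$ and have the same set of letters, denoted $\supp(w)$. For all $\bq$ we have
\begin{equation}\label{eq:mult}
T_sT_w=\begin{cases}
T_{sw}, & \ell(sw)>\ell(w),\\
(1-q_s)T_w+q_sT_{sw}, & \ell(sw)<\ell(w),
\end{cases}
\end{equation}
where the second case comes from $T_w=T_sT_{sw}$ and the quadratic relation. Hence the $T_w$ span $\HH(\bq)$. The quadratic relation also shows that $T_s$ is idempotent for $s\in Z$ and invertible for $s\in N$.

\vskip3pt\noindent\textbf{Standard Basis Theorem.}
\emph{If $q_s=q_t$ whenever $m_{st}$ is odd, then the elements $T_w$, $w\in W$, form a basis for $\HH(\bq)$.}
\vskip3pt

This is the existence theorem for generic algebras \cite[\S7.1]{Humphreys}, taken with $a_s=1-q_s$ and $b_s=q_s$. Zero parameters are allowed there.

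For $X\subseteq S$, let $\HH_X$ be the algebra defined by $(W_X,X)$ and $(q_s:s\in X)$. It is given by its own presentation and is not assumed to embed in $\HH_S=\HH(\bq)$. The Standard Basis Theorem always applies to $\HH_Z$. If $\HH(\bq)$ is collapse-free, it also applies to $\HH_X$ for every $X\subseteq N$. Angle brackets will denote two-sided ideals.

\subsection{0-Hecke algebras}
In $\HH_Z$, both cases of \eqref{eq:mult} read $T_sT_w=T_{w'}$ with $\supp(w')=\supp(w)\cup\{s\}$. Thus every product of generators equals some $T_u$, where $\supp(u)$ is the set of letters in the product. The ideal generated by $T_s$ is spanned by the products containing $T_s$, so
\begin{equation}\label{eq:ideal}
\langle T_s\rangle=\operatorname{span}\{T_u: u\in W_Z,\ s\in\supp(u)\}\quad\text{in }\HH_Z.
\end{equation}

\section{Collapse and commutativity}\label{sec:collapse}

The first lemma describes an odd braid relation between generators with different parameters.

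\begin{lemma}\label{lem:ranktwo}
Let $a,b$ be elements of an $\FF$-algebra with $(a-1)(a+p)=0=(b-1)(b+q)$, where $p,q\in\FF$ are distinct.

\noindent(i) If $(ab)^ka=(ba)^kb$, then this element equals both $(ab)^k$ and $(ba)^k$.

\noindent(ii) If $p=0$, then $aba=bab$ is equivalent to $ab=ba=a$.
\end{lemma}

\begin{proof}
(i) With $c:=(ab)^k$ the hypothesis says $ca=bc$. Hence
\[
0=(b-1)(b+q)c=c(a-1)(a+q)=(q-p)\,c(a-1),
\]
and so $ca=c$. The other equality follows by exchanging $a$ and $b$.

(ii) Here $a^2=a$ and $b$ is invertible. If $aba=bab$, then (i) gives $bab=ab=ba$, and cancelling $b$ gives $ba=a=ab$. Conversely, if $ab=ba=a$, then $aba=a=bab$.
\end{proof}

The second lemma says that making generators scalar deletes vertices from the diagram. For $U\subseteq N$, write $\overline U$ for the union of the blocks that meet $U$.

\begin{lemma}\label{lem:delete}
For $U\subseteq N$ and $Y\subseteq Z$ there are algebra isomorphisms
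\[
\HH_S/\langle T_t-1:t\in U\rangle\cong\HH_{S\setminus\overline U}
\quad\text{and}\quad
\HH_S/\langle T_t:t\in Y\rangle\cong\HH_{S\setminus Y}
\]
that send $T_r$ to $T_r$ for each remaining vertex $r$.
\end{lemma}

\begin{proof}
The substitution $T_t=1$ satisfies the quadratic relation for $t$ and every braid relation of even length involving $t$. If $m_{rt}=2k+1\ge3$, it turns the braid relation into
\[
T_r^k(T_r-1)=0.
\]
For $r\in Z$ this already follows from $T_r^2=T_r$, while for $r\in N$ it is equivalent to $T_r=1$. Hence $T_t=1$ in the first quotient for all $t\in\overline U$. After these substitutions every relation involving a vertex of $\overline U$ is redundant, because no odd edge joins $\overline U$ to $N\setminus\overline U$. What remains is the presentation of $\HH_{S\setminus\overline U}$.

For $t\in Z$, the substitution $T_t=0$ satisfies every relation involving $t$. This gives the second isomorphism.
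\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
If $m_{st}=2k+1$ and $q_s\ne q_t$, then Lemma~\ref{lem:ranktwo}(i) gives
\begin{equation}\label{eq:coincide}
(T_sT_t)^kT_s=(T_sT_t)^k.
\end{equation}

(i) Spanning and sufficiency were recalled in Section~\ref{sec:pre}. For necessity, note that the two sides of \eqref{eq:coincide} are $T_w$ and $T_{w'}$ for distinct $w,w'\in W$.

(ii) Since $T_sT_t$ is invertible, \eqref{eq:coincide} gives $T_s=1$. Apply Lemma~\ref{lem:delete} with $U=\{s\}$.

(iii) If every edge is mixed of weight $3$, then $\HH(\bq)$ is collapse-free by definition and commutative by Lemma~\ref{lem:ranktwo}(ii).

Conversely, let $\HH(\bq)$ be collapse-free and commutative. By Lemma~\ref{lem:delete}, $\HH_Z$ and $\HH_N$ are quotients of it, hence commutative. Both have standard bases, so an edge $\{s,t\}$ inside $Z$ or $N$ would give $T_sT_t=T_{st}\ne T_{ts}=T_tT_s$. Thus every edge is mixed and every block is a single vertex. Lemma~\ref{lem:delete} now shows that $\HH_{\{s,t\}}$ is a quotient of $\HH(\bq)$ for all $s\in Z$ and $t\in N$. The matrices
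\[
a=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
b=\begin{pmatrix}0&q_t\\1&1-q_t\end{pmatrix}
\]
satisfy the quadratic relations for $s$ and $t$. Since $aba=0$, they also satisfy every braid relation of length at least $4$. As $ab\ne ba$, commutativity of $\HH_{\{s,t\}}$ rules out $4\le m_{st}\le\infty$.
\end{proof}

\section{The simply laced case}\label{sec:simply}

We now prove the basis theorem, assuming weight $3$ only for the mixed edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E\subseteq Z\times N$ be the set of mixed edges. The defining relations of $\HH(\bq)$ are those of $\HH_Z$, those of $\HH_N$, and one braid relation for each $(s,t)\in Z\times N$. For $(s,t)\notin E$ this relation says that $T_s$ and $T_t$ commute. For $(s,t)\in E$, Lemma~\ref{lem:ranktwo}(ii) lets us replace it by the two relations $T_sT_t=T_tT_s$ and $T_s(T_t-1)=0$. Therefore multiplication induces an isomorphism
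\[
(\HH_Z\otimes\HH_N)/I\cong\HH(\bq),\qquad\text{where}\quad
I=\sum_{(s,t)\in E}\langle T_s\rangle\otimes\langle T_t-1\rangle.
\]

Expand each $\langle T_s\rangle$ by \eqref{eq:ideal} and collect the terms with the same $T_u$. This gives
\begin{equation}\label{eq:split}
I=\sum_{u\in W_Z}T_u\otimes J_u,\qquad\text{where}\quad
J_u:=\langle T_t-1: t\in N\text{ has a neighbor in }\supp(u)\rangle\subseteq\HH_N.
\end{equation}
The $T_u$ form a basis for $\HH_Z$, so $\HH_Z\otimes\HH_N=\bigoplus_uT_u\otimes\HH_N$, and we may take the quotient by $I$ one summand at a time. Lemma~\ref{lem:delete}, applied to $\HH_N$, gives $\HH_N/J_u\cong\HH_{N(u)}$. Hence, as vector spaces,
\[
\HH(\bq)\cong\bigoplus_{u\in W_Z}T_u\otimes\HH_{N(u)},
\]
with $T_uT_v$ corresponding to $T_u\otimes T_v$ for $v\in W_{N(u)}$. Since $\HH(\bq)$ is collapse-free, each $\HH_{N(u)}$ has the standard basis $\{T_v:v\in W_{N(u)}\}$.
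\end{proof}

To restate the result in the notation of \cite{Huang}, let $(W,S)$ be simply laced and $\HH(\bq)$ collapse-free. Erase the edges whose ends have different parameters, and call the resulting components $S_1,\ldots,S_k$. An element $w_i\in W_{S_i}$ \emph{dominates} $S_j$, where $j\ne i$, if some $s\in\supp(w_i)$ has $q_s=0$ and has a neighbor in $S_j$. Let $W(\bq)$ consist of the tuples $(w_1,\ldots,w_k)\in\prod_iW_{S_i}$ with $w_j=1$ for every $S_j$ dominated by some $w_i$.

\begin{corollary}[{\cite[Theorem~4.3]{Huang}}]\label{cor:original}
In this setting the products $T_{w_1}\cdots T_{w_k}$, for $(w_1,\ldots,w_k)\in W(\bq)$, form a basis for $\HH(\bq)$.
\end{corollary}

\begin{proof}
The erased edges are exactly the mixed ones, so the $S_i$ are the components of $Z$ together with the blocks. A tuple in $\prod_iW_{S_i}$ is thus the same as a pair $(u,v)\in W_Z\times W_N$, and it lies in $W(\bq)$ exactly when $v\in W_{N(u)}$. Generators from different $S_i$ commute in $\HH(\bq)$, so $T_{w_1}\cdots T_{w_k}=T_uT_v$.
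\end{proof}

\section{The simply laced bipartite case}\label{sec:bipartite}

Let $G$ be the underlying graph of the Coxeter diagram and $\II(G)$ its collection of independent sets. We first recover the dimension in the commutative case.

\begin{corollary}[{\cite[Corollary~1.5]{Huang}}]
If $\HH(\bq)$ is collapse-free and commutative, then $\dim\HH(\bq)=|\II(G)|$. In type $A_n$ this is the Fibonacci number $F_{n+2}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:others}(iii), every edge is mixed of weight $3$. So the elements of $W_Z$ and $W_N$ correspond, through their supports, to the subsets of $Z$ and $N$. The blocks are single vertices, and the condition $v\in W_{N(u)}$ of Theorem~\ref{thm:main} says that $\supp(u)\cup\supp(v)$ is independent. For a path with $n$ vertices the count is $1$ for $n=0$ and $2$ for $n=1$. Splitting according to whether an end vertex is used gives the Fibonacci recurrence.
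\end{proof}

Huang conjectured that, for a simply laced bipartite diagram $G$, the least dimension of a collapse-free $\HH(\bq)$ is $|\II(G)|$, and he proved this in type A \cite[Conjecture~1.7 and Theorem~5.4]{Huang}. The basis theorem shows that the conjecture fails in general. We do not know whether this has been noticed before.

\begin{proposition}
Let $G$ be the simply laced star with $n\ge4$ leaves. Give the center and one leaf the parameter $1$, and the other leaves the parameter $0$. Then $\HH(\bq)$ is collapse-free and
\[
\dim\HH(\bq)=2^{n-1}+5<2^n+1=|\II(G)|.
\]
In particular, for $n=4$ the dimension is $13$, whereas $|\II(G)|=17$.
\end{proposition}

\begin{proof}
There is only one nonzero parameter value, so the algebra is collapse-free. The group $W_Z$ has order $2^{n-1}$, and $N$ is a single block of type $A_2$ containing a neighbor of every vertex of $Z$. In Theorem~\ref{thm:main}, the element $u=1$ therefore contributes $6$ basis elements and every other $u$ contributes one. An independent set of $G$ is either a set of leaves or the center alone.
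\end{proof}

\section{Questions and Remarks}

\subsection{Other mixed edges}
The proof of Theorem~\ref{thm:main} depends on the generators from $Z$ commuting with those from $N$. The matrices in Section~\ref{sec:collapse} show that this can fail across a mixed edge of weight at least $4$. So the problem of finding a basis for an arbitrary Coxeter system, posed in \cite[\S8.1]{Huang}, is answered here only when there is no such edge. Is there a similar decomposition in general?

\subsection{Minimum dimension}
For which simply laced bipartite diagrams $G$ is $|\II(G)|$ the least dimension of a collapse-free $\HH(\bq)$? Paths have this property, and stars with at least four leaves do not.

\end{document}
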